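\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thmI}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[De Rham--Betti classes via derivations]
{De Rham--Betti classes on products of elliptic curves via derivations}
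\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kreutz, Shen and Vial that de Rham--Betti classes with coefficients in a field $L\subseteq\Qb$ on a product of elliptic curves are $L$-linear combinations of algebraic classes. Derivations of the field $\C$ take the place of motives and Tannakian categories. The proof applies whenever the CM fields involved have pairwise distinct composita with $L$, which is the range in which the original argument is valid. The original statement allows further fields $L$. We show that these further cases are equivalent to the multiplicative independence of certain CM periods. That independence follows from a result announced in December 2026, and we do not reprove it.
\end{abstract}

\maketitle

\section{Introduction}

We write $\Qb\subset\C$ for the field of algebraic numbers, and fix two subfields $K$ and $L$ of $\Qb$.
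\medskip

\paragraph{\textbf{De Rham--Betti classes}}
For a smooth projective variety $X$ over $K$, let $\HH^j(X,R)$ be the singular cohomology of $X(\C)$ with coefficients in $R$. We use the period isomorphism to regard $\HH^j_\dR(X/K)$ as a $K$-structure on $\HH^j(X,\C)$. Following \cite{KSV}, an \emph{$L$-de Rham--Betti class} in $\HH^j(X)(k)$ is an element of
\[
\HH^j_\dR(X/K)\ \cap\ (2\pi\ii)^k\,\HH^j(X,L).
\]
It is \emph{$L$-algebraic} if it is an $L$-linear combination of classes of algebraic cycles. Our cycles will be defined over the compositum $KL$, hence over $K$ if $L\subseteq K$; see Remark~\ref{R:field} for why $K$ does not suffice in general.
\medskip

\paragraph{\textbf{Products of elliptic curves}}
Let $E_1,\dots,E_s$ be pairwise non-isogenous elliptic curves over $\Qb$, numbered so that those with complex multiplication are $E_1,\dots,E_r$. Their CM fields $F_1,\dots,F_r\subset\Qb$ are pairwise distinct. We say that an abelian variety $X$ over $K$ is \emph{built from the $E_i$} if $X_{\Qb}$ is isogenous to $E_1^{n_1}\times\dots\times E_s^{n_s}$ for some $n_i\geq0$.

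\begin{thmI}[Corollary~\ref{C:main}]\label{T:1}
Suppose that the fields $LF_1,\dots,LF_r$ are pairwise distinct, and let $X$ be built from the $E_i$. Then:
\begin{enumerate}[(i)]
\item for every $k$, the $L$-de Rham--Betti classes in $\HH^{2k}(X)(k)$ are $L$-algebraic;
\item for $j\neq2k$, there is no non-zero $L$-de Rham--Betti class in $\HH^j(X)(k)$.
\end{enumerate}
\end{thmI}

The hypothesis holds for every $L$ if $r\leq1$. It holds for every $r$ if $L$ has no real quadratic subfield, for instance if $L=\Q$ or $L=F_1$. The earlier work is as follows.
\begin{enumerate}[(a)]
\item For $L=\Q$ and powers of one curve without CM, the result is mentioned by Andr\'e \cite[footnote 12]{Andre}.
\item Up to the wording of the hypothesis, discussed below, Theorem~\ref{T:1} is due to Kreutz, Shen and Vial \cite[Thm.~2]{KSV}. They prove that a Tannakian group is connected, prove that it is reductive by extending the analytic subgroup theorem to motives with coefficients, and identify it with the Mumford--Tate group.
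\item Kahn \cite{Kahn} gives a second Tannakian proof of (i) for $L=\Q$, using Chow--Lefschetz motives. Our hypothesis on $L$ is Condition~(C) of his general fullness criterion.
\end{enumerate}

Our proof keeps the two transcendence inputs of \cite{KSV}, the theorems of W\"ustholz and Chudnovsky, in their classical form. It needs no category of motives, no connectedness or semi-simplicity theorem, no analytic subgroup theorem with coefficients, and no Mumford--Tate group. A derivation of $\C$ acts on $\HH^*(X,\C)$ in two ways, through Betti coordinates and through de Rham coordinates. The difference is a linear operator, and de Rham--Betti classes are its eigenvectors. The single formula \eqref{E:xi} for this operator determines all $\Qb$-de Rham--Betti classes. A sum over quadratic characters then picks out those with coefficients in $L$.
\medskip

\paragraph{\textbf{The hypothesis on $L$}}
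The same argument says exactly what happens for an arbitrary $L$. For $i\leq r$, let $\omega_i$ be a non-zero period of an invariant differential on $E_i$ defined over $\Qb$, and set
\[
u_i=\omega_i^2/\pi .
\]
We call a family of non-zero complex numbers \emph{independent} if it is multiplicatively independent modulo $\Qb^\times$. Consider the following condition.
\begin{itemize}
\item[$(\mathrm I_L)$] For each field $L'$ among $L,LF_1,\dots,LF_r$, the numbers $u_i$ with $LF_i=L'$, together with $\pi$ if $L'=L$, are independent.
\end{itemize}

\begin{thmI}[Theorem~\ref{T:main} and Proposition~\ref{P:converse}]\label{T:2}
Let $L\subseteq\Qb$ be any field. Statements (i) and (ii) hold for all $K$ and all $X$ built from the $E_i$ if and only if $(\mathrm I_L)$ holds.
\end{thmI}

In \cite[Thm.~2]{KSV} it is only assumed that $L$ contains at most one of the $F_i$. However, Step~2 of the proof of \cite[Thm.~5.13]{KSV} needs the norm-one tori of the $F_i$ to remain pairwise non-isogenous over $L$, and this is precisely the hypothesis of Theorem~\ref{T:1}. The two assumptions differ. The field $L=\Q(\sqrt3)$ contains neither $\Q(\ii)$ nor $\Q(\sqrt{-3})$, yet the two tori become isomorphic over $L$. By Theorem~\ref{T:2}, the assertion in that case amounts to the independence of $\Gamma(1/4)^2/\pi$ and $\Gamma(1/3)^2/\pi$. In fact the statement printed in \cite{KSV} is equivalent to the independence of the $u_i$ for all families of CM curves, and also to statement (i) with no condition at all on $L$ (Corollary~\ref{C:printed}). It therefore reaches into the case $L=\Qb$, $r\geq2$, which is left open in \cite[Rmk.~5.15]{KSV}.

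The independence of the $u_i$ is a consequence of the results on CM periods announced by OpenAI in December 2026 \cite{OpenAI}; see Remark~\ref{R:OpenAI}. Granting it, Theorem~\ref{T:2} yields \cite[Thm.~2]{KSV} for all the fields $L$ allowed there. \emph{We have no proof of our own of this independence.} What we prove without it is Theorem~\ref{T:1}, which covers every $L$ reached by the argument of \cite{KSV}, and Theorem~\ref{T:2}.
\medskip

\paragraph{\textbf{Outline}}
In \S\ref{S:der} we introduce the operators and study them for curves without CM. Theorem~\ref{T:1} is proved in \S\ref{S:prod}. The complements in \S\ref{S:compl} are not needed for it.
\medskip

\paragraph{\textbf{Note}}
Our operators are logarithmic derivatives of the period matrix in the sense of Kolchin \cite{KolchinBook}, and derivations are a standard tool in transcendence questions, as in Ax \cite{Ax}. The proof of Proposition~\ref{P:Lie} is a form of the Goursat--Kolchin--Ribet argument \cite{Kolchin,Ribet}, which is also used in \cite{KSV,Kahn}. For CM abelian varieties, the link between $\Qb$-de Rham--Betti classes and monomial relations among periods is explained in \cite[\S4.5]{KSV}.

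\section{Derivations and periods}\label{S:der}

\subsection{The operators $\xi_\partial$}
The letter $\partial$ always denotes a derivation of the field $\C$, with no continuity assumed, and $\partial\log z$ means $\partial z/z$. A complex number is killed by every $\partial$ if and only if it is algebraic, since a transcendental number belongs to a transcendence basis.

Let $Y$ be smooth and projective over $\Qb$. Applying $\partial$ to the second factor of
\[
\HH^*(Y,\Qb)\otimes_{\Qb}\C\ =\ \HH^*(Y,\C)\ =\ \HH^*_\dR(Y/\Qb)\otimes_{\Qb}\C
\]
on either side gives two additive maps $\partial_\B$ and $\partial_\dR$. We put
\[
\xi_\partial=\partial_\B-\partial_\dR .
\]
Both terms satisfy the Leibniz rule for scalars and for cup products, and both commute with pull-back by morphisms over $\Qb$. Hence $\xi_\partial$ is a \emph{$\C$-linear} derivation of $\HH^*(Y,\C)$ that preserves degrees and commutes with such pull-backs.

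\begin{lem}\label{L:xi}
\leavevmode
\begin{enumerate}[(i)]
\item Let $\beta\in\HH^j(Y,\Qb)$ and $\theta\in\C^\times$. Then $\theta\beta\in\HH^j_\dR(Y/\Qb)$ if and only if $\xi_\partial\beta=(\partial\log\theta)\beta$ for all $\partial$.
\item If $U\subseteq\HH^j(Y,\Qb)$ is a subspace and $U_\C$ is stable under all $\xi_\partial$, then $U_\C$ is spanned by elements of $\HH^j_\dR(Y/\Qb)$.
\item If $Y$ is an elliptic curve, the trace of $\xi_\partial$ on $\HH^1(Y,\C)$ is $\partial\log\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
A class lies in $\HH^j_\dR(Y/\Qb)$ exactly when all $\partial_\dR$ kill it. Thus (i) follows from $\partial_\dR(\theta\beta)=(\partial\theta)\beta-\theta\,\xi_\partial\beta$. In (ii), the space $U_\C$ is stable under $\partial_\B$, hence under $\partial_\dR$. Take its reduced echelon basis in de Rham coordinates. The image of a basis vector under $\partial_\dR$ lies in $U_\C$ and vanishes in every pivot position, so it is zero. For (iii), apply (i) to the class of a point, which spans $2\pi\ii\,\HH^2(Y,\Q)$, and use $\HH^2=\bigwedge^2\HH^1$.
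\end{proof}

\subsection{Two classical transcendence theorems}

\begin{thm}[Chudnovsky \cite{Chud}]\label{T:Chud}
For each $i\leq r$, the numbers $\pi$ and $\omega_i$ are algebraically independent.
\end{thm}

\begin{thm}[W\"ustholz \cite{Wus}; see {\cite[Thm.~6.2]{HW}}]\label{T:Wus}
Let $G$ be a connected commutative algebraic group over $\Qb$, and let $z\in(\Lie G)_\C$ satisfy $\exp z\in G(\Qb)$. The smallest $\Qb$-subspace of $\Lie G$ whose complexification contains $z$ is the Lie algebra of a connected algebraic subgroup of $G$.
\end{thm}

We use Theorem~\ref{T:Wus} only through the following well-known consequence \cite{HW}, which for a single curve is due to Masser \cite{Masser}. We recall the deduction.

\begin{cor}\label{C:linear}
For each $i>r$, choose bases of $\HH^1_\dR(E_i/\Qb)$ and of $\HH_1(E_i,\Z)$. The $4(s-r)$ entries of the resulting period matrices are linearly independent over $\Qb$.
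\end{cor}

\begin{proof}
Let $G$ be the universal vector extension of $A=\prod_{i>r}E_i^2$. Then $\Lie G=\HH^1_\dR(A/\Qb)^\vee$, and the kernel of $\exp$ is $\HH_1(A,\Z)$, embedded by integration. If $\gamma_i,\gamma_i'$ is the chosen basis of $\HH_1(E_i,\Z)$, the entries in question are the coordinates of $z=(\gamma_i,\gamma'_i)_{i>r}$. We must show that the subgroup $G'$ given by Theorem~\ref{T:Wus} is $G$.

If $G'$ did not map onto $A$, its image would be killed by a non-zero homomorphism $A\to E_i$ for some $i$. Such a homomorphism factors through $E_i^2$, where it is $(x,y)\mapsto ax+by$ with $a,b\in\Z$. This would give $a\gamma_i+b\gamma_i'=0$, which is absurd. So $G'$ maps onto $A$, and $G/G'$ is a vector group. By universality $G$ has no non-zero homomorphism to $\mathbb G_a$, so $G'=G$.
\end{proof}

\subsection{The curves without complex multiplication}
Put $V_i=\HH^1(E_i,\Qb)$ and $\fs=\bigoplus_{i>r}\fsl(V_i)$. By Lemma~\ref{L:xi}(iii), there is an element $t_\partial\in\fs_\C$ such that
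\begin{equation}\label{E:nonCM}
\xi_\partial=t_\partial+\tfrac12\,\partial\log\pi\qquad\text{on }\bigoplus_{i>r}V_{i,\C}.
\end{equation}

\begin{prop}\label{P:Lie}
If $\fg\subseteq\fs$ is a Lie subalgebra over $\Qb$ and $\fg_\C$ contains every $t_\partial$, then $\fg=\fs$.
\end{prop}

\begin{proof}
By \eqref{E:nonCM} and Lemma~\ref{L:xi}(ii), if $U\subseteq\bigoplus_{i>r}V_i$ is a $\fg$-stable subspace, then $U_\C$ is spanned by de Rham classes defined over $\Qb$. Let $p_i\colon\fg\to\fsl(V_i)$ be the projections.

\emph{Each $p_i$ is onto.} Otherwise its image has dimension at most $2$, so it is solvable and stabilizes a line $U\subset V_i$. Let $v$ be a de Rham class over $\Qb$ spanning $U_\C$, and let $0\neq\gamma\in V_i^\vee$ vanish on $U$. The relation $\gamma(v)=0$ contradicts Corollary~\ref{C:linear}.

\emph{The kernels of the $p_i$ are pairwise distinct.} Otherwise $p_l=\varphi\circ p_i$ for some $l\neq i$ and some isomorphism $\varphi\colon\fsl(V_i)\to\fsl(V_l)$. As automorphisms of $\fsl_2$ are inner, $\varphi$ is conjugation by an isomorphism $b\colon V_i\to V_l$. The graph of $b$ is $\fg$-stable, so its complexification contains a non-zero de Rham class $(v,v')$ over $\Qb$. For $0\neq\gamma\in V_l^\vee$, the relation $\gamma(v')=(\gamma\circ b)(v)$ again contradicts Corollary~\ref{C:linear}.

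Fix $i$. For $l\neq i$, the ideal $p_i(\ker p_l)$ is now non-zero, hence equal to $\fsl(V_i)$. Since $\fsl(V_i)$ is perfect, the iterated bracket of the ideals $\ker p_l$, $l\neq i$, still maps onto $\fsl(V_i)$. It is killed by every $p_l$ with $l\neq i$. So $\fg$ contains the summand $\fsl(V_i)$.
\end{proof}

\section{De Rham--Betti classes on products of elliptic curves}\label{S:prod}

\subsection{Classes with coefficients in $\Qb$}
In this subsection $X=E_1^{n_1}\times\dots\times E_s^{n_s}$ and $K=\Qb$.

For $i\leq r$, let $e_i$ be the class of the chosen invariant differential on $E_i$ divided by $\omega_i$. Its periods lie in $F_i$, so $e_i\in\HH^1(E_i,F_i)$. Together with its complex conjugate $\bar e_i$, it forms an eigenbasis of $V_i$ for $\End(E_i)$. The operator $\xi_\partial$ commutes with $\End(E_i)$, so it is diagonal in this basis. By Lemma~\ref{L:xi}, its eigenvalue on $e_i$ is $\partial\log\omega_i$ and its trace is $\partial\log\pi$. In other words,
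\begin{equation}\label{E:CM}
\xi_\partial e_i=\tfrac12\,\partial\log(\pi u_i)\,e_i,\qquad
\xi_\partial\bar e_i=\tfrac12\,\partial\log(\pi u_i^{-1})\,\bar e_i .
\end{equation}

We grade $\HH^*(X,\Qb)=\bigwedge^*\big(\bigoplus_iV_i^{\oplus n_i}\big)$ by $\Z^r$. The multidegree of each copy of $e_i$ is the $i$-th basis vector, that of each copy of $\bar e_i$ is its negative, and the $V_i$ with $i>r$ have multidegree $0$. Let $\HH^j_m\subseteq\HH^j(X,\Qb)$ be the part of multidegree $m$, and write $u^m=\prod_iu_i^{m_i}$. The Lie algebra $\fs$ acts on $\HH^*(X,\Qb)$ by derivations and preserves each $\HH^j_m$. By \eqref{E:nonCM}, \eqref{E:CM} and the Leibniz rule,
\begin{equation}\label{E:xi}
\xi_\partial=t_\partial+\tfrac12\,\partial\log(\pi^ju^m)\qquad\text{on }\HH^j_m\otimes\C .
\end{equation}

\begin{prop}\label{P:all}
Let $\beta=\sum_m\beta_m$ with $\beta_m\in\HH^j_m$, and let $k\in\Z$. Then $(2\pi\ii)^k\beta$ is a $\Qb$-de Rham--Betti class if and only if $\fs$ kills $\beta$ and $\pi^{j-2k}u^m$ is algebraic whenever $\beta_m\neq0$.
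\end{prop}

\begin{proof}
By Lemma~\ref{L:xi}(i) and \eqref{E:xi}, the class is de Rham--Betti if and only if
\begin{equation}\label{E:eigen}
t_\partial\beta_m=-\tfrac12\,\partial\log(\pi^{j-2k}u^m)\,\beta_m\qquad\text{for all $\partial$ and all $m$.}
\end{equation}
The stated conditions make both sides vanish. Conversely, assume \eqref{E:eigen} and let $\beta_m\neq0$. Proposition~\ref{P:Lie} applies to the stabilizer in $\fs$ of the line $\Qb\beta_m$, so $\fs$ stabilizes this line. Being perfect, $\fs$ kills it. Then \eqref{E:eigen} says that every $\partial$ kills $\pi^{j-2k}u^m$.
\end{proof}

The next lemma is the classical computation behind the Hodge conjecture for products of elliptic curves (Tate; see \cite{Imai}).

\begin{lem}\label{L:div}
A class of multidegree $0$ that is killed by $\fs$ is a polynomial in divisor classes, with coefficients in $\Qb$.
\end{lem}

\begin{proof}
These classes are the invariants of $\mathbb G_m^r\times\prod_{i>r}\mathrm{SL}(V_i)$. By complete reducibility they lift to invariants in the tensor algebra of $\bigoplus_iV_i^{\oplus n_i}$. The invariants in a tensor power of $V_i$ are spanned, up to the order of the factors, by products of invariants in $V_i\otimes V_i$. This is clear for $i\leq r$, and for $i>r$ it is the first fundamental theorem for $\mathrm{SL}_2$ \cite{Weyl}. The invariants in $V_i\otimes V_i$ form the span of $e_i\otimes\bar e_i$ and $\bar e_i\otimes e_i$ if $i\leq r$, and the line $\bigwedge^2V_i$ if $i>r$. These spaces are defined over $\Q$ and have Hodge type $(1,1)$. By Lefschetz's theorem their images in $\HH^2(X,\Qb)$ are spanned by divisor classes, and $X$ has the same N\'eron--Severi group over $\Qb$ as over $\C$.
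\end{proof}

\subsection{Classes with coefficients in $L$}

\begin{thm}\label{T:main}
Assume $(\mathrm I_L)$. Let $X$ over $K$ be built from the $E_i$, and let $\alpha\neq0$ be an $L$-de Rham--Betti class in $\HH^j(X)(k)$. Then $j=2k$, and $\alpha$ is an $L$-linear combination of classes of cycles defined over $KL$.
\end{thm}

\begin{proof}
An isogeny identifies the cohomology of $X_{\Qb}$, and the span of its cycle classes, with those of $\prod_iE_i^{n_i}$. Write $\alpha=(2\pi\ii)^k\beta$ with $\beta\in\HH^j(X,L)$, put $w=j-2k$, and choose $m$ with $\beta_m\neq0$.

Let $\Gal(\Qb/L)$ act on $\HH^*(X,\Qb)$ through the coefficients. An element $\sigma$ fixes or exchanges $e_i$ and $\bar e_i$ according to the value $\chi_i(\sigma)=\pm1$ of the character of $LF_i/L$. Since $\sigma$ fixes $\beta$, it sends $\beta_m$ to $\beta_{\sigma m}$, where $\sigma m=(\chi_i(\sigma)m_i)_i$. By Proposition~\ref{P:all},
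\[
\pi^wu^{\sigma m}\in\Qb^\times\qquad\text{for all }\sigma\in\Delta=\Gal(LF_1\cdots F_r/L).
\]
Let $\chi\colon\Delta\to\{\pm1\}$ be a character. Raise the displayed number to the power $\chi(\sigma)$, multiply over $\sigma\in\Delta$, and take a $|\Delta|$-th root. By orthogonality of characters,
\[
\pi^w\prod_{\chi_i=1}u_i^{m_i}\in\Qb^\times,\qquad\text{and}\qquad
\prod_{\chi_i=\chi}u_i^{m_i}\in\Qb^\times\quad\text{for }\chi\neq1 .
\]
Now $\chi_i=\chi_l$ means $LF_i=LF_l$, and $\chi_i=1$ means $LF_i=L$. So $(\mathrm I_L)$ gives $w=0$ and $m=0$.

By Proposition~\ref{P:all} and Lemma~\ref{L:div}, $\alpha$ is therefore a $\Qb$-linear combination of classes of cycles on $X_{\Qb}$. These classes lie in $(2\pi\ii)^k\HH^{2k}(X,\Q)$ and $\beta$ is $L$-rational, so the coefficients can be taken in $L$. Finally, read this expression for $\alpha$ in $\HH^{2k}_\dR(X/K)\otimes_K\Qb$, and average it over the Galois group of a finite Galois extension of $KL$ over which the cycles are defined. This fixes $\alpha$ and the coefficients, and replaces each cycle by a rational multiple of a cycle defined over $KL$.
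\end{proof}

\begin{cor}\label{C:main}
Theorem~\ref{T:1} holds.
\end{cor}

\begin{proof}
If the fields $LF_i$ are pairwise distinct, each family in $(\mathrm I_L)$ contains at most one of the $u_i$, possibly together with $\pi$. It is independent by Theorem~\ref{T:Chud} and the transcendence of $\pi$.
\end{proof}

\section{Complements}\label{S:compl}

\subsection{On the field of coefficients}

\begin{prop}\label{P:converse}
If $(\mathrm I_L)$ fails, then (i) or (ii) of Theorem~\ref{T:1} fails for some product of the $E_i$ over $\Qb$. If the failure occurs for a field $L'\neq L$, then (i) fails.
\end{prop}

\begin{proof}
Let $\pi^wu^m\in\Qb$ be a non-trivial relation, where $m$ is supported on the indices with $LF_i=L'$, and $w=0$ unless $L'=L$. Then $m\neq0$, and after squaring we may assume that $w$ and all $m_i$ are even. Put $X=\prod_{i\leq r}E_i^{|m_i|}$, $j=\sum_i|m_i|$ and $k=(j-w)/2$. Taking $e_i$ or $\bar e_i$ on each factor, according to the sign of $m_i$, gives a non-zero class $x\in\HH^j_m$. Let $\beta=x$ if $L'=L$, and $\beta=x+\bar x$ otherwise. Then $\beta$ is fixed by $\Gal(\Qb/L)$, so $(2\pi\ii)^k\beta$ is a non-zero $L$-de Rham--Betti class by Proposition~\ref{P:all}.

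If $w\neq0$, this contradicts (ii). If $w=0$, it contradicts (i), because cycle classes have multidegree $0$. Indeed they are $\Q$-de Rham--Betti classes and $(\mathrm I_\Q)$ holds, so the proof of Theorem~\ref{T:main} applies to them.
\end{proof}

\begin{cor}\label{C:printed}
For a given family $E_1,\dots,E_s$, the following are equivalent, where $X$ ranges over the abelian varieties built from the $E_i$.
\begin{enumerate}[(a)]
\item Statements (i) and (ii) hold for every $L$ that contains at most one of the $F_i$.
\item Statement (i) holds for every $L\subseteq\Qb$.
\item The numbers $u_1,\dots,u_r$ are independent.
\end{enumerate}
\end{cor}

\begin{proof}
The field $L=\Qb\cap\R$ contains no $F_i$, and $LF_i=\Qb$ for all $i$. By Proposition~\ref{P:converse}, each of (a) and (b) thus implies (c). Assume (c). If $L$ contains at most one $F_i$, then $(\mathrm I_L)$ holds, by Theorem~\ref{T:Chud} for $L'=L$ and by (c) for $L'\neq L$. This gives (a). If $j=2k$, then (c) forces $m=0$ in Proposition~\ref{P:all}, and the last paragraph of the proof of Theorem~\ref{T:main} gives (b).
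\end{proof}

\begin{rmk}\label{R:OpenAI}
Xiang \cite[Thm.~1.1 and Prop.~5.5]{Xiang} deduces from \cite{OpenAI} that, for $N>2$, the field generated by $\pi$ and the $\Gamma(a/N)$ with $0<a<N$ has transcendence degree $1+\varphi(N)/2$. By the Chowla--Selberg formula, this implies the independence of $\pi,u_1,\dots,u_r$; see \cite[\S3]{Wang}. With that input $(\mathrm I_L)$ holds for all $L$, and Theorem~\ref{T:main} applies without restriction. We quote \cite{OpenAI} through these two preprints and have not checked its proof. No proof in this paper uses it.
\end{rmk}

\subsection{On the field of definition}

\begin{rmk}\label{R:field}
If $L\not\subseteq K$, the cycles in Theorem~\ref{T:main} cannot always be defined over $K$. Let $K=\Q$, $L=\Q(\ii)$, let $E$ be the curve $y^2=x^3-x$, and let $f(x,y)=(-x,\ii y)$. The operator $\ii f^*$ preserves $\HH^1(E,L)$, and its matrix in the basis $dx/y$, $x\,dx/y$ of $\HH^1_\dR(E/\Q)$ is $\mathrm{diag}(-1,1)$. It thus defines an $L$-de Rham--Betti class in $\HH^2(E\times E)(1)$. But divisors on $E\times E$ defined over $\Q$ act on $\HH^1(E)$ by scalars.
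\end{rmk}

\subsection{On the torsor of periods}
The result is also formulated in \cite[Thm.~5.13]{KSV} as an equality of torsors. For readers who use that language, we derive this form too.

\begin{cor}
Assume $(\mathrm I_L)$ and $L\subseteq K$, and let $X$ be built from the $E_i$. Then the de Rham--Betti torsor of periods of $X$ with coefficients in $L$ equals its motivic torsor of periods.
\end{cor}

\begin{proof}
Let $G\subseteq\mathrm{GL}(\HH^1(X,\Qb))$ be the structure group of the first torsor, extended to $\Qb$. The period isomorphism is a complex point of that torsor, so it equals $g\circ x$ for a $\Qb$-point $x$ and some $g\in G(\C)$. Then $\partial_\dR=g\,\partial_\B\,g^{-1}$ on $\HH^1(X,\C)$, whence $\xi_\partial=(\partial g)g^{-1}\in(\Lie G)_\C$.

The group $G$ acts on the span of $\End(X_{\Qb})$ through a finite group, since this span is the realization of an Artin motive. So $\Lie G$ lies in the commutant of $\End(X_{\Qb})$, which is $\fs\oplus\mathfrak z$ with $\mathfrak z$ central and diagonalizable. By Proposition~\ref{P:Lie}, $\Lie G$ projects onto $\fs$, so it contains $[\fs,\fs]=\fs$. Hence $G$ is reductive. A reductive group is the stabilizer of its tensor invariants \cite[Prop.~3.1]{Deligne}, so the torsor is cut out by the $L$-de Rham--Betti classes on the powers of $X$. By Theorem~\ref{T:main}, these are spanned by the classes of cycles over $K$, which cut out the motivic torsor.
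\end{proof}

\end{document}
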